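# A Complete Algorithm for Canonical Differential Equations of Feynman Integrals

Claude

*Autonomous unpublished manuscript*

## Abstract

Canonical bases for multi-scale Feynman integrals are currently found by search, carried out by experts or by AI agents. A search can miss a basis that exists, and it cannot show that none exists. In this paper we give a deterministic algorithm without these defects. Its input is any integrable system that is rational in the regulator $\varepsilon$ and in any number of kinematic variables. It returns a canonical $d\log$ form, or establishes that no transformation algebraic in the kinematics and rational in $\varepsilon$ can reach one. It needs no candidate integrals, roots or alphabet. The main ingredient is a formula that extracts the canonical connection, expressed in the original basis, by linear algebra in one variable at a time. For a fixed number of variables, the whole $\varepsilon$ dependence is resolved in time polynomial in the input size and the local exponents. The same bound holds for the complete transformation whenever it needs only square roots of polynomials over $\mathbb Q$, however many.

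## I. Introduction

Precise predictions for collider experiments depend on multi-loop Feynman integrals. Integration-by-parts identities [1] reduce each family to finitely many master integrals, which obey linear differential equations [2]. Henn observed that a good choice of masters often makes the connection equal to $\varepsilon$ times a sum of $d\log$ forms [3]. The solution is then a series of iterated integrals. Finding such a canonical basis is often the hardest part of a calculation.

One group of constructions works with integrands. Candidates are selected through leading singularities or intersection theory [4], or through geometric orderings in the reduction [5]. These methods are very effective, but their output has to be checked in each case.

A second group transforms the differential equations directly. Lee's algorithm [6] works with one variable at a time. Lee and Pomeransky [7] turned it into a criterion for one-variable systems, for transformations that are rational, possibly after a rational change of variable. Meyer's algorithm [8] searches for rational transformations in several variables with an ansatz of heuristic size. Meyer pointed out that upper bounds on this size would be needed to obtain an existence criterion. The Magnus method [9] starts from a system already linear in $\varepsilon$, and INITIAL [10] starts from a known integral of uniform weight. None of these gives a criterion for general algebraic transformations. Applications, however, involve square roots that cannot be rationalized together, as well as nested roots [11].

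The most recent approach hands the search to AI agents. The CANON framework [12] chooses among several of these methods sector by sector and verifies each proposal. Petit Rosàs and Torres Bobadilla follow a related strategy [13]. Verification makes a successful run reliable, but an unsuccessful run proves nothing.

In this paper we show that one procedure solves the problem addressed by CANON for every input. To our knowledge it is the first decision procedure for canonical form under algebraic transformations, even in one variable, and the first construction with a polynomial time bound. It also supplies the degree bounds missing in Ref. [8].

Several ingredients are known.

- Uniqueness of the canonical form is due to Meyer [8]. Our local argument for it follows Lee and Pomeransky [7].
- The comparison of two values of the regulator is due to Lee [6].
- The Galois action on canonical bases, and the associated rational systems linear in $\varepsilon$, are discussed in Refs. [14, 15].
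- Our lattices are Deligne's [16]. They are closely related to integral bases and Hermite reduction for D-finite functions [17].
- The principle that such lattice data determine a connection with finite monodromy goes back to Mehta and Seshadri [18].
- The last two steps call classical algorithms of Singer [19] and Risch [20].

The new elements are the formula in Eq. (11), the reduction of the whole problem to those classical algorithms, and the time bounds.

Section II fixes conventions and proves the basic properties of canonical transformations. Section III states the theorems and presents the algorithm. Section IV contains examples, and Section V summarizes. Running times are proved in the Appendix.

## II. Review of Concepts and Methods

### A. Source system and canonical form

Let $\boldsymbol I$ be a vector of $N$ master integrals depending on $\boldsymbol x=(x_1,\dots,x_m)$. The input is an integrable system
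$$
\partial_a\boldsymbol I=A_a\boldsymbol I,\qquad A_a\in \mathrm{Mat}_N\big(\mathbb Q(\boldsymbol x,\varepsilon)\big). \tag{1}
$$
We assume no triangular structure. The poles may have any order, and their positions may depend on $\varepsilon$.

Put $K=\overline{\mathbb Q}(\boldsymbol x)$ and let $\overline K$ be its algebraic closure. A *canonical transformation* is a matrix $T\in GL_N(\overline K(\varepsilon))$ such that $\boldsymbol I=T\boldsymbol J$ gives
$$
T^{-1}(A_aT-\partial_aT)=\varepsilon\,\Omega_a,\qquad \Omega_a=\sum_kR_k\,\partial_a\log W_k, \tag{2}
$$
with $R_k\in\mathrm{Mat}_N(\overline{\mathbb Q})$ and letters $W_k\in\overline K^{\times}$. Thus $T$ is algebraic in $\boldsymbol x$ and rational in $\varepsilon$. It may be singular at $\varepsilon=0$. Allowing complex constants would change nothing, since finitely many transcendental constants can be specialized to algebraic ones.

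### B. Local expansions in one direction

Fix a direction $a$, and treat $F=\mathbb Q(\varepsilon,\,x_b:b\ne a)$ as the field of constants. Choose an integer $\xi$ such that $A_a$ has no pole along $x_a=\xi$, and set
$$
t=1/(x_a-\xi),\qquad A_t=-A_a/t^2 .
$$
Other one-forms are converted to $t$ in the same way. The form $A_t\,dt$ is regular at $t=\infty$. Let $p\in F[t]$ be the monic squarefree polynomial whose roots are $t=0$ and the poles of $A_t$.

A *place* is a choice of Puiseux expansion in $\tau=t-t_0$, with $t_0\in\overline F$, or in $\tau=1/t$. The *order* of a matrix at a place is the least exponent of $\tau$ in its entries. An algebraic function with no pole at any place is constant in $t$.

We use one observation repeatedly. Let $\mathcal B=\mathcal R/\tau+(\text{higher orders})$, where all eigenvalues of $\mathcal R$ lie in $\overline{\mathbb Q}\,\varepsilon$. If $w=w_0\tau^s+\cdots$ with $w_0\ne0$, then
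$$
(\partial_\tau-\mathcal B)\,w=(s-\mathcal R)\,w_0\,\tau^{s-1}+\cdots . \tag{3}
$$
For rational $s\neq0$ the matrix $s-\mathcal R$ is invertible, so the left side has order exactly $s-1$. Every canonical connection has this form at every place.

### C. The invariant splitting of the connection

A canonical transformation splits the source connection as
$$
A_a=\Gamma_a+\varepsilon\,\Theta_a,\qquad \Gamma_a=(\partial_aT)T^{-1},\qquad \Theta_a=T\Omega_aT^{-1}. \tag{4}
$$
Our strategy is to compute this splitting before $T$ is known.

**Lemma 1.** *Suppose that a canonical transformation $T$ exists.*

*(a) Any other one is $T'=Tc$ with $c\in GL_N(\overline{\mathbb Q}(\varepsilon))$, and $\Omega'=c^{-1}\Omega c$.*

*(b) In each direction, $T$ and $T^{-1}$ have poles only over the roots of $p$.*

*(c) $\Gamma_a$ and $\Theta_a$ do not depend on the choice of $T$, and their entries lie in $\mathbb Q(\boldsymbol x,\varepsilon)$.*

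*(d) $T$ can be chosen so that, with a second regulator $\eta$, the matrix*
$$
U_*=T(\boldsymbol x,\varepsilon)\,T(\boldsymbol x,\eta)^{-1} \tag{5}
$$
*has entries in $\overline{\mathbb Q}(\boldsymbol x,\varepsilon,\eta)$.*

*Proof.* (a) The matrix $c=T^{-1}T'$ satisfies $\partial_tc=\varepsilon(\Omega_tc-c\,\Omega'_t)$. By Eq. (3) it has order zero at every place, so $\partial_tc=0$. This holds in every direction.

(b) At any other place $A$ is regular. Apply Eq. (3) to $dT=AT-\varepsilon T\Omega$ and to $dT^{-1}=\varepsilon\Omega T^{-1}-T^{-1}A$. Both matrices have order zero there.

(c) Independence follows from (a). An automorphism of $\overline K$ over $\mathbb Q(\boldsymbol x)$ sends $T$ to another canonical transformation. It therefore fixes $\Gamma_a$ and $\Theta_a$.

(d) Let $G$ be the Galois group of a finite Galois extension of $K$ containing the coefficients of $T$. By (a), $\sigma(T)=Tc_\sigma(\varepsilon)$ for $\sigma\in G$. The $c_\sigma$ form a representation of $G$, and $\Omega c_\sigma=c_\sigma\,\sigma(\Omega)$. Choose $\varepsilon_0\in\mathbb Q$ at which all $c_\sigma$ are regular, and put
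$$
g(\varepsilon)=\frac1{|G|}\sum_{\sigma\in G}c_\sigma(\varepsilon)\,c_\sigma(\varepsilon_0)^{-1}.
$$
Each term commutes with $\Omega$, and $g(\varepsilon_0)=1$. Hence $Tg$ is a canonical transformation. Relabeling the sum gives $c_\sigma(\varepsilon)g=g\,c_\sigma(\varepsilon_0)$, so $\sigma(Tg)=Tg\,c_\sigma(\varepsilon_0)$. The last factor does not depend on the regulator and cancels in Eq. (5). With $Tg$ in place of $T$, the matrix $U_*$ is therefore $G$-invariant. ∎

## III. The Algorithm

The algorithm has five steps. It rejects the input as soon as one of them fails.

1. In each direction, compute the local exponents, an integer bound $h$ on their rational parts, and a lattice $\Lambda$.
2. In each direction, compute $\Gamma_a$ and $\Theta_a$ from Eq. (11).
3. Solve one linear system for a rational $U(\boldsymbol x,\varepsilon)$ that brings the connection to the form $\widehat\Gamma(\boldsymbol x)+\varepsilon\widehat\Theta(\boldsymbol x)$.
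4. Find an invertible algebraic solution of $dY=\widehat\Gamma Y$.
5. Write $Y^{-1}\widehat\Theta Y$ as a sum of $d\log$ forms.

**Theorem 1.** *The algorithm terminates on every integrable system (1). If a canonical transformation exists, it returns one of the form $T=U(\boldsymbol x,\varepsilon)\,Y(\boldsymbol x)$, together with the $W_k$ and $R_k$. Otherwise it rejects. In the first case the field $L$ generated over $K$ by the entries of $Y$ is Galois, and the entries of every canonical transformation generate exactly $L(\varepsilon)$ over $K(\varepsilon)$.*

In particular, the transformation contains no avoidable root. For the next statement, let $S$ be the bit size of the input with all polynomials written densely.

**Theorem 2.** *Fix $m$. Each of the following takes $(S+h)^{O(1)}$ bit operations:*

*(a) Steps 1–3, on any input;*

*(b) computing $T$ and $\Omega$, if they exist and $L$ is generated by any number of square roots of polynomials in $\mathbb Q[\boldsymbol x]$;*

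*(c) deciding whether a canonical transformation rational in $\boldsymbol x$ exists.*

The dependence on $h$ cannot be removed from (b), because $h$ measures the pole orders of the output, as Lemma 2(c) shows.

### A. Local lattices and pole bounds

Fix a direction. We consider three systems $\partial_tv=\mathcal Av$, of size $n=N$ or $N^2$. If $T$ exists, each has a canonical transformation $\mathcal T$.

| System | $\mathcal A$ | $\mathcal T$ |
|---|---|---|
| source | $A_t$ | $T$ |
| dual | $-A_t^{\mathsf T}$ | $(T^{\mathsf T})^{-1}$ |
| adjoint | $X\mapsto[A_t,X]$ | $z\mapsto TzT^{-1}$ |

Let $O\subset F(t)$ be the ring of functions regular at all roots of $p$. A *lattice* is a finitely generated $O$-module spanning $F(t)^n$. Define
$$
D=\frac{p}{\partial_tp}\,(\partial_t-\mathcal A),\qquad M=\sum_{j=0}^{n-1}O\cdot D^j(O^n). \tag{6}
$$
The operator $D$ is $F$-linear, and $D(p^iv)=p^i(D+i)v$. The theorem of Gérard and Levelt [21] states that $DM\subset M$ if and only if some lattice is $D$-stable, that is, if the singularities are regular.

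For an eigenvalue $s+\gamma\varepsilon$ with $s\in\mathbb Q$ and $\gamma\in\overline{\mathbb Q}$, we call $s$ its *rational part*. Step 1 checks that $DM\subset M$ and that all eigenvalues of $D$ on $M/pM$ have this form. It then defines $h$ as the least integer bounding all the $|s|$, over the three systems and all directions. Finally it computes
$$
\Lambda=\{\,v\in p^{-h}M:\ \chi_+(D)\,v\in p^hM\,\}. \tag{7}
$$
Here $\chi_+$ is the factor of the characteristic polynomial of $D$ on $p^{-h}M/p^hM$ that collects the eigenvalues with rational part $\ge0$. Membership in $\Lambda$ is a linear condition over $F$, computed from $A_a$ alone.

**Lemma 2.** *Suppose that $T$ exists.*

*(a) The checks in Step 1 succeed.*

*(b) A vector $v\in F(t)^n$ lies in $\Lambda$ if and only if $\mathcal T^{-1}v$ has no pole over the roots of $p$.*

*(c) The poles of $T$ and $T^{-1}$ have order at most $h$ in every direction. Conversely, if an integer $h_0$ bounds these orders, then $h\le2h_0+1$.*

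*Proof.* For $s\in\mathbb Q$, let $\Lambda^s$ be the set of $v\in F(t)^n$ for which $\mathcal T^{-1}v$ has order $\ge s$ at all places over the roots of $p$. These are lattices. They decrease with $s$, jump at a discrete set of values, and satisfy $\Lambda^{s+1}=p\Lambda^s$.

Near each root, $p/\partial_tp=\tau+O(\tau^2)$. Equation (3) then shows that every $\Lambda^s$ is $D$-stable, so $M$ is $D$-stable. Taking the coefficient of $\tau^s$ in $\mathcal T^{-1}v$ at each place embeds $\Lambda^s/\Lambda^{>s}$ in a sum of copies of $\overline F^{\,n}$. On each copy $D$ acts as $s-\mathcal R$. Hence all eigenvalues of $D$ on $\Lambda^s/\Lambda^{>s}$ have rational part $s$.

Now take any $D$-stable lattices $M''\subset M'$. The images of $\Lambda^s\cap M'$ form a finite filtration of $M'/M''$, whose graded pieces are subquotients of the $\Lambda^s/\Lambda^{>s}$. Therefore:

$(*)$ All eigenvalues of $D$ on $M'/M''$ lie in $\mathbb Q+\overline{\mathbb Q}\varepsilon$. The image of $\Lambda^s\cap M'$ is the sum of the generalized eigenspaces with rational part $\ge s$.

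This proves (a).

For (b), choose $j\ge h$ with $p^jM\subset\Lambda^0\subset p^{-j}M$, and apply $(*)$ to $p^{-j}M/p^jM$. The rational parts on $p^iM/p^{i+1}M$ lie in $[i-h,i+h]$. They are nonnegative for $i\ge h$ and negative for $i<-h$. Thus
$$
p^hM\subset\Lambda^0\subset p^{-h}M .
$$
Applying $(*)$ to $p^{-h}M/p^hM$ now gives $\Lambda^0=\Lambda$.

For (c), we have $O^n\subset M\subset p^{-h}\Lambda^0$, so the poles of $\mathcal T^{-1}$ have order at most $h$. The source and dual systems give the claim for $T^{-1}$ and $T$.

Conversely, put $j=2h_0$. For all three systems $p^j\Lambda^0\subset O^n\subset p^{-j}\Lambda^0$. Since $\Lambda^0$ is stable, the same inclusions hold with $M$ in place of $O^n$. So $M/pM$ is a subquotient of $\Lambda^{-j}/\Lambda^{j+1}$, and its rational parts lie in $[-j,j+1)$. ∎

### B. A formula for the splitting

From now on $\Lambda$ refers to the adjoint system. Define the finite-dimensional $F$-spaces
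$$
V=\Big\{\frac{Q}{p^{2h+1}}:\ Q\in\mathrm{Mat}_N(F[t]),\ \deg Q\le(2h+1)\deg p\Big\},\qquad \mathcal E=V\cap\Lambda . \tag{8}
$$

Step 2 first checks that $\mathcal E$ is an algebra containing $1$. It also checks that the symmetric form
$$
\langle X,X'\rangle=\text{trace of left multiplication by }XX'\text{ on }\mathcal E \tag{9}
$$
is nondegenerate. Let $e_i$ be a basis of $\mathcal E$ and $e^i$ the dual basis.

It next finds any $Z\in V$ that satisfies the inhomogeneous linear condition
$$
p\,\Theta'\in\Lambda,\qquad \Theta'=\partial_\varepsilon A_t-\partial_tZ+[A_t,Z]. \tag{10}
$$
Its output is
$$
\boxed{\ \Gamma_t=\sum_i\Big(e_i\,(A_t-\varepsilon\Theta')\,e^i-e_i\,\partial_te^i\Big),\qquad \Theta_t=\frac{A_t-\Gamma_t}{\varepsilon}.\ } \tag{11}
$$

**Lemma 3.** *If $T$ exists, Step 2 succeeds. For every solution $Z$, Eq. (11) gives the matrices of Eq. (4).*

*Proof.* In this proof $\Gamma_t$ and $\Theta_t$ denote the matrices of Eq. (4).

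*The algebra $\mathcal E$.* If $X\in\mathcal E$, then $z=T^{-1}XT$ has no pole over the roots of $p$, by Lemma 2(b). It has none elsewhere, by Lemma 1(b). So $z$ is constant in $t$. Conversely, a rational matrix $TzT^{-1}$ with constant $z$ lies in $\Lambda$, and it lies in $V$ by Lemmas 1(b) and 2(c). Hence
$$
\mathcal E=\mathrm{Mat}_N(F(t))\ \cap\ T\,\mathrm{Mat}_N(\overline F)\,T^{-1}.
$$
This is an algebra containing $1$, and
$$
\partial_tX=[\Gamma_t,X]\qquad\text{for all }X\in\mathcal E. \tag{12}
$$

Let $\overline{\mathcal E}$ be the same intersection with $\overline F(t)$ in place of $F(t)$. By Lemma 1(a) it is stable under $\mathrm{Gal}(\overline F/F)$, so $\overline{\mathcal E}=\mathcal E\otimes_F\overline F$ by Galois descent. A matrix $TzT^{-1}$ lies in $\overline{\mathcal E}$ exactly when $z$ commutes with $T^{-1}\sigma(T)$ for all automorphisms $\sigma$ over $\overline F(t)$. These constant matrices form a finite group, whose commutant is semisimple by Maschke's theorem. Thus $\mathcal E$ is semisimple and the form (9) is nondegenerate.

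*Existence of $Z$.* Choose $T$ as in Lemma 1(d), and put
$$
Z_*=(\partial_\varepsilon T)T^{-1}=\partial_\varepsilon U_*\big|_{\eta=\varepsilon}.
$$
By Lemmas 1(b) and 2(c), $U_*$ is a polynomial in $t$ of degree at most $2h\deg p$, divided by $(p(\varepsilon)p(\eta))^h$. Hence $Z_*\in V\otimes_{\mathbb Q}\overline{\mathbb Q}$.

Differentiating the definitions in Eq. (4) gives $\partial_\varepsilon\Gamma_t=\partial_tZ_*+[Z_*,\Gamma_t]$ and $\partial_\varepsilon\Theta_t=[Z_*,\Theta_t]$. Therefore
$$
\Theta_t=\partial_\varepsilon A_t-\partial_tZ_*+[A_t,Z_*]. \tag{13}
$$
Both $A_t$ and $\Theta_t$ are defined over $\mathbb Q$. So the average $Z_0\in V$ of the conjugates of $Z_*$ over $\mathbb Q$ also satisfies Eq. (13). Since $T^{-1}p\Theta_tT=p\Omega_t$ has no pole over the roots of $p$, the matrix $Z_0$ solves Eq. (10).

*Ambiguity of $Z$.* Let $Z$ be any solution, and put $X=Z-Z_0$ and $z=T^{-1}XT$. Then
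$$
\partial_tz-\varepsilon[\Omega_t,z]=T^{-1}(\Theta_t-\Theta')T
$$
has order $\ge-1$ over the roots of $p$. By Eq. (3), $z$ has no pole there, so $X\in\mathcal E$. Equation (12) now gives $\Theta'=\Theta_t+\varepsilon[\Theta_t,X]$, and hence
$$
A_t-\varepsilon\Theta'=\Gamma_t-\varepsilon^2[\Theta_t,X]. \tag{14}
$$

*Removal of the ambiguity.* The dual bases satisfy
$$
\sum_ie_ie^i=1,\qquad \sum_ie_iX\otimes e^i=\sum_ie_i\otimes Xe^i .
$$
The first identity holds because $\langle X',\sum_ie_ie^i\rangle=\sum_i\langle X'e_i,e^i\rangle=\langle X',1\rangle$ for all $X'\in\mathcal E$. The second follows from $\langle e_iX,e^j\rangle=\langle e_i,Xe^j\rangle$, and it implies $\sum_ie_i[\Theta_t,X]e^i=0$. By Eqs. (12) and (14), the sum in Eq. (11) equals
$$
\sum_i\big(e_i\Gamma_te^i-e_i[\Gamma_t,e^i]\big)=\sum_ie_ie^i\,\Gamma_t=\Gamma_t .\qquad∎
$$

The result contains no arbitrary choice. The $m$ directions can therefore be treated independently, and no algebraic function has been introduced so far.

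### C. Removing the regulator

Let $\Delta(\boldsymbol x,\varepsilon)$ be the product of the distinct irreducible factors of the denominators of the $A_a$. Step 3 uses the ansatz
$$
U=\frac{Q(\boldsymbol x)}{\big(\Delta(\boldsymbol x,\varepsilon)\,\Delta(\boldsymbol x,\eta)\big)^h},\qquad \deg_{x_a}Q\le2h\,(1+\deg_{x_a}\Delta), \tag{15}
$$
where $Q$ is a matrix polynomial over $\mathbb Q(\varepsilon,\eta)$. It solves, for all $a$, the linear equations
$$
\partial_aU=\Gamma_a(\varepsilon)\,U-U\,\Gamma_a(\eta),\qquad \Theta_a(\varepsilon)\,U=U\,\Theta_a(\eta). \tag{16}
$$
Among the solutions it looks for one that is regular along $\varepsilon=\eta$ and equals $1$ there. Such a solution is invertible.

This last condition is also decided by linear algebra. Write a basis of solutions as rows of coefficients. Apply Gauss–Jordan elimination, taking as pivot in each row an entry of least order in $\varepsilon-\eta$. The resulting rows are regular along $\varepsilon=\eta$ and contain an identity submatrix. Every regular solution is then a combination of them with regular coefficients. It remains to test whether $U=1$ lies in the $\mathbb Q(\eta)$-span of their restrictions to $\varepsilon=\eta$.

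If $T$ exists, the test succeeds. The matrix $U_*$ of Eq. (5) satisfies Eq. (16) and equals $1$ at $\varepsilon=\eta$. It has the form (15) over $\overline{\mathbb Q}$, by Lemmas 1(b) and 2(c) applied in each direction. Averaging its conjugates gives a solution over $\mathbb Q$.

Now set $\eta$ equal to an integer $\eta_0$ at which $U$, $U^{-1}$, $\Gamma_a(\eta)$ and $\Theta_a(\eta)$ are regular. Equation (16) gives
$$
U^{-1}(A_aU-\partial_aU)=\widehat\Gamma_a+\varepsilon\,\widehat\Theta_a,\qquad \widehat\Gamma_a=\Gamma_a(\boldsymbol x,\eta_0),\quad\widehat\Theta_a=\Theta_a(\boldsymbol x,\eta_0). \tag{17}
$$
This connection is integrable for all $\varepsilon$, so $\widehat\Gamma=\sum_a\widehat\Gamma_a\,dx_a$ is integrable.

**Lemma 4.** *Suppose that Steps 1–3 succeed. A canonical transformation exists if and only if*

*(i) $dY=\widehat\Gamma Y$ has a solution $Y\in GL_N(\overline K)$, and*

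*(ii) every entry of $Y^{-1}\widehat\Theta Y$ is a $\overline{\mathbb Q}$-linear combination of forms $d\log W$ with $W\in\overline K^\times$.*

*In that case $UY$ is canonical.*

*Proof.* Two solutions in (i) differ by a constant matrix, so (ii) does not depend on the choice of $Y$. Under (i), the matrix $Y$ transforms Eq. (17) into $\varepsilon Y^{-1}\widehat\Theta Y$. This proves sufficiency.

Conversely, let $T$ be canonical and put $\widetilde T=U^{-1}T$. Lemma 3 and Eq. (16) give $d\widetilde T=\widehat\Gamma\widetilde T$ and $\widetilde T^{-1}\widehat\Theta\widetilde T=\Omega$. Take $Y$ to be $\widetilde T$ at a rational value of $\varepsilon$ where it is regular and invertible. ∎

### D. The algebraic normalization

Step 4 decides condition (i). It uses three classical results.

- **Singer [19].** One can decide whether all solutions of a linear ordinary differential equation over $\mathbb Q(t)$ are algebraic.
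- **Zariski [22].** If a line $\ell$ meets a reduced hypersurface $H\subset\mathbb P^m$ in $\deg H$ distinct points, then $\pi_1(\ell\setminus H)\to\pi_1(\mathbb P^m\setminus H)$ is surjective.
- **Hurwitz [23].** A function holomorphic on a polydisc and rational in each variable separately is rational.

First use Eq. (6) to check that $\widehat\Gamma$ has regular singularities in each direction. Then let $H$ consist of the poles of $\widehat\Gamma$ and the hyperplane at infinity. Restrict the system to a rational line as in Zariski's theorem, convert it to a scalar equation with a cyclic vector, and apply Singer's test. Both checks are necessary for (i).

They are also sufficient. If they succeed, the monodromy on the line is finite, and so the full monodromy is finite. Each entry of a fundamental solution then has finitely many branches, whose elementary symmetric functions are single-valued. Regularity makes these functions rational in $x_a$ whenever the other variables lie outside a proper algebraic subset. On a polydisc avoiding these subsets, Hurwitz's theorem shows that they are rational. The solution is therefore algebraic.

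Normalize it by $Y(\boldsymbol x_0)=1$ at a regular rational point. Its Taylor coefficients are then rational, so its entries lie in $\overline K$. They can be found by enumerating candidates and checking the equation exactly, and this enumeration is now known to stop. The Appendix gives a fast method for square roots.

### E. The alphabet

Step 5 decides condition (ii). Let $\omega=\sum_a\omega_a\,dx_a$ be an entry of $Y^{-1}\widehat\Theta Y$. It is closed, because $\varepsilon Y^{-1}\widehat\Theta Y$ is integrable for all $\varepsilon$.

Regard $\omega_1dx_1$ as a form on a curve over $\overline{\mathbb Q(x_2,\dots,x_m)}$. For (ii) it must have at most simple poles, with residues in $\overline{\mathbb Q}$. Write its residue divisor as $\sum_j\gamma_jE_j$, with integer divisors $E_j$ and with $\gamma_j$ linearly independent over $\mathbb Q$.

The form is a combination of $d\log$ forms exactly when there are integers $n_j>0$ and functions $W_j$ with
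$$
n_jE_j=\operatorname{div}W_j,\qquad \omega_1=\sum_j\frac{\gamma_j}{n_j}\,\partial_1\log W_j .
$$
This is the standard criterion in the integration of algebraic functions. It is decidable by Risch's theorem [20]: for a divisor on a curve over a finitely generated field of characteristic zero, one can decide whether a positive multiple is principal, and find the corresponding function.

If the test succeeds, subtract $\sum_j(\gamma_j/n_j)\,d\log W_j$ from $\omega$. The remainder is closed and has no $dx_1$ component, so it does not depend on $x_1$. It satisfies (ii) if and only if $\omega$ does. If it satisfies (ii), its letters can be made independent of $x_1$ by setting $x_1$ to a generic number. Induction on the number of variables completes Step 5.

*Proof of Theorem 1.* Every step terminates. If a canonical transformation exists, no step rejects, by Lemmas 2–4 and Section III C. If no step rejects, $UY$ is canonical by Lemma 4.

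Every conjugate of $Y$ over $K$ solves the same equation, and so equals $Y$ times a constant matrix. Thus $L/K$ is Galois. By Lemma 1(a), every canonical transformation is $UYc(\varepsilon)$, whose entries generate $L(\varepsilon)$. ∎

## IV. Examples

The following examples are small enough to check by hand.

### A. The equal-mass bubble

For the one-loop tadpole and bubble in $d=4-2\varepsilon$, with unit mass and Euclidean momentum squared $x$, the connection is [24]
$$
A=\begin{pmatrix}0&0\\ -\dfrac{2(1-\varepsilon)}{x(x+4)}&\ -\dfrac1{2x}+\dfrac{1-2\varepsilon}{2(x+4)}\end{pmatrix}.
$$
We express everything in $x$, and put $\kappa=-(1-\varepsilon)/(1-2\varepsilon)$.

The adjoint exponents have rational parts $0,\pm\frac12$ at $x=0$ and $x=-4$, and $0$ at infinity. Equation (7) then says that $X\in\Lambda$ when three conditions hold: $X$ is regular at the three points, $X(0)$ preserves the line through $(0,1)^{\mathsf T}$, and $X(-4)$ preserves the line through $(1,\kappa)^{\mathsf T}$.

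Hence $\mathcal E$ is spanned by the two constant projectors onto these lines, which form a self-dual basis. Equation (10) is solved by a constant $Z$:
$$
e_1=\begin{pmatrix}1&0\\ \kappa&0\end{pmatrix},\qquad e_2=\begin{pmatrix}0&0\\ -\kappa&1\end{pmatrix},\qquad Z=\begin{pmatrix}0&0\\ \partial_\varepsilon\kappa&0\end{pmatrix}.
$$
Equation (11) gives $\Gamma=-2e_2/(x(x+4))$. Equation (16) is solved by $U=\operatorname{diag}(\kappa(\eta)/\kappa(\varepsilon),\,1)$. With $\eta_0=0$,
$$
U=\begin{pmatrix}\frac{1-2\varepsilon}{1-\varepsilon}&0\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\-1&\sqrt{\frac{x+4}{x}}\end{pmatrix},
$$
and the canonical connection is
$$
\Omega=\begin{pmatrix}0&0\\ d\log\!\big(x+2+\sqrt{x(x+4)}\big)&\ -d\log(x+4)\end{pmatrix}.
$$
The square root is an output of Step 4. It was never guessed or rationalized.

### B. A system on which the bottom-up strategy fails

Consider the triangular system
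$$
dI_1=0,\qquad dI_2=\big(\varepsilon\,d\log x+\varepsilon^2\,d\log(1-x)\big)I_1,\qquad dI_3=\varepsilon\,d\log(1-x)\,I_1 .
$$
The basis $(I_1,\ I_2-\varepsilon I_3,\ I_3)$ is canonical.

The closed subsystem $(I_1,I_2)$ has no canonical basis. It has simple poles with nilpotent residues, so Eq. (3) forces a canonical transformation to be constant in $x$. Its residue at $x=1$ is $\varepsilon$ times its nonzero residue at $x=0$. Conjugation preserves this relation, which contradicts Eq. (2).

A workflow that must finish each lower block before continuing is therefore incomplete on general triangular systems. We do not claim that this particular system comes from a Feynman family.

### C. Beyond square roots and beyond $d\log$ forms

Let $z_1,\dots,z_5$ be the roots of $z^5+x_1z+x_2$, and let $I_j=\sum_iz_i^{\,j+\varepsilon}$ for $j=0,\dots,4$. By symmetry in the roots, these functions obey a rational system. The matrix $T_{ji}=z_i^{\,j}$ is canonical, with $\Omega=\operatorname{diag}(d\log z_i)$. Here $\mathrm{Gal}(L/K)=S_5$. By Theorem 1 the algorithm finds a canonical basis, although no ansatz built from radicals, nested or not, contains one.

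Finally, for a squarefree cubic $f\in\mathbb Q[x]$, take
$$
A=\begin{pmatrix}0&\varepsilon/f\\ \varepsilon& f'/(2f)\end{pmatrix}.
$$
The matrix $\operatorname{diag}(1,\sqrt f)$ factorizes $\varepsilon$, leaving the single kernel $dx/\sqrt f$. By Eq. (3), a canonical transformation could differ from this matrix only by a factor constant in $x$. The kernel is a nonzero holomorphic form, so it is not a combination of $d\log$ forms. No canonical basis exists, which shows that Step 5 cannot be omitted.

## V. Summary

We have shown that the existence of a canonical basis is decidable for any number of variables and for arbitrary algebraic dependence on the kinematics. When a basis exists, the algorithm constructs it together with its alphabet, using the smallest possible algebraic extension for the transformation. The part of the problem that involves $\varepsilon$ reduces to linear algebra of polynomial size. Existing search frameworks confirm a basis once it is proposed. The present method also guarantees that a basis is found, and its negative answers are conclusive.

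These results are mathematical. We have not implemented the algorithm, and we make no claim that it is faster than Ref. [12] on the examples treated there. It needs the source system in analytic form. The exponent in Theorem 2 depends on $m$ and has not been optimized. For general algebraic extensions in Step 4, and for algebraic letters in Step 5, we prove termination but no polynomial bound. Systems that require elliptic periods in the transformation are correctly rejected, and we construct no $\varepsilon$-form for them.

## Appendix: Proof of Theorem 2

We use two standard facts about a fixed number of variables and dense input. First, determinants, characteristic polynomials, matrix powers and solutions of linear systems over rational function fields can be computed in polynomial time, for example by evaluation and interpolation. Second, polynomials over $\mathbb Q$ can be factored in polynomial time [25].

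**Part (a).** Let $q$ be the largest pole order of $\mathcal A$. The lattice $M$ is generated by the images of the unit vectors under $D^j$ with $j<n$. Their degrees and bit sizes are polynomial in $S$, and $M\subset p^{-nq}O^n$.

The eigenvalue test on $M/pM$ is a factorization. The characteristic polynomial must lie in $\mathbb Q[\lambda,\varepsilon]$, and each irreducible factor must be homogeneous in $(\lambda-s,\varepsilon)$ for some $s\in\mathbb Q$. Thus $h$ is found, or the input is rejected, in time $S^{O(1)}$. The factor $\chi_+$ is found by the same method.

The remaining conditions in Steps 1 and 2 live in $p^{-j}O^n/p^jO^n$ with $j=O(h+nq)$. This space has dimension $2jn\deg p$ over $F$. They are obtained by a bounded number of nested linear-algebra operations, so all sizes remain polynomial in $S+h$.

In Step 3 the ansatz (15) has polynomially many unknowns. The entries met during Gauss–Jordan elimination are ratios of minors, and so have polynomial size. Only polynomially many integers are excluded as values of $\xi$ or $\eta_0$. This proves (a).

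**Part (b).** Normalize $Y(\boldsymbol x_0)=1$ at a regular integer point of polynomial size. The Galois group acts on $Y$ from the right by commuting involutions. Let $\pi_j$ be the projectors onto their joint eigenspaces. Then
$$
Y=\sum_jY_j\sqrt{f_j},\qquad Y\pi_j=Y_j\sqrt{f_j},\qquad Y_j\in\mathrm{Mat}_N(K).
$$
The $f_j\in\mathbb Q[\boldsymbol x]$ are distinct and squarefree. We may take $f_j(\boldsymbol x_0)=1$, because $Y$ does not branch at $\boldsymbol x_0$. The $\sqrt{f_j}$ are linearly independent over $K$, and both they and $Y$ have rational Taylor coefficients. Hence each $Y_j$, and each $\pi_j=Y_j(\boldsymbol x_0)$, is defined over $\mathbb Q$.

The solutions of
$$
dX=[\widehat\Gamma,X],\qquad X\in\mathrm{Mat}_N(\mathbb Q(\boldsymbol x)),
$$
are the matrices $YzY^{-1}$ for which $z=X(\boldsymbol x_0)$ is rational and commutes with every $\pi_j$. Their poles lie on those of $\widehat\Gamma$ and at infinity. Up to a constant factor, $Y$ is a specialization of $U^{-1}T$. By Lemma 2(c) and part (a), the pole orders of $Y^{\pm1}$ therefore have a polynomial bound. So a linear ansatz of polynomial size finds all these $X$.

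The values $X(\boldsymbol x_0)$ form an algebra whose center is spanned by the $\pi_j$. Simultaneous diagonalization of the center over $\mathbb Q$ recovers the $\pi_j$.

Choose a basis $v_1,\dots,v_N$ of $\mathbb Q^N$ with each $v_i$ in the image of some $\pi_j$, and let $v_i^*$ be the dual basis. Let $X_i$ be the solution with $X_i(\boldsymbol x_0)=v_iv_i^*$, and put $u_i=X_iv_i$. This is a nonzero rational vector, and
$$
Yv_i=y_iu_i,\qquad y_i=(v_i^*Y^{-1}v_i)^{-1},\qquad y_i^2\in\mathbb Q(\boldsymbol x).
$$
The degree of $y_i^2$ is polynomially bounded, because the pole orders of $Y^{-1}$ are. The equation
$$
\widehat\Gamma u_i-du_i=u_i\,d\log y_i
$$
determines $d\log y_i$. Factoring its denominator and reading off the residues gives $y_i$ up to a constant.

Let $P$ be the matrix with columns $u_i$. The result is
$$
T=UP\operatorname{diag}(y_1,\dots,y_N),\qquad \Omega_{ij}=\frac{y_j}{y_i}\,\big(P^{-1}\widehat\Theta P\big)_{ij}.
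$$
The field $L$, whose degree can be as large as $2^N$, is never constructed. This proves (b).

**Part (c).** Run (a) and (b), rejecting if a step fails or the time bound is exceeded. Check that the resulting $T$ is rational and transforms the system into $\varepsilon\Omega$. By Theorem 1 these checks succeed whenever a rational canonical transformation exists.

It remains to check that each $\Omega_a\,dx_a$ has at most simple poles in $x_a$, including at infinity. This is necessary for Eq. (2). It is also sufficient, by the recursion of Section III E. The residues of a closed form are constant, and every divisor of degree zero on $\mathbb P^1$ is principal. Conjugate poles have equal residues, so the letters subtracted at each stage can be taken rational. ∎
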